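\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,dsfont}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{example}[thm]{Example}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathds{1}}
\newcommand{\CR}{\mathds{R}}
\newcommand{\CC}{\mathds{C}}
\newcommand{\CZ}{\mathds{Z}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title[Nonlocal boundary conditions on the $L^p$-scale]{Diffusion with nonlocal boundary conditions: the optimal angle and the $L^p$-scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

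\begin{abstract}
We study non-divergence form elliptic operators on a bounded, Dirichlet regular set $\Omega$ with the boundary condition $u(z)=\int_\Omega u(x)\,\mu(z,dx)$. For sub-probability measures $\mu(z)$, Arendt, Kunkel and Kunze obtained a holomorphic semigroup on $L^\infty(\Omega)$. We admit complex measures of any size and show that the angle of holomorphy is always $\pi/2$. We then ask for which $1<p<\infty$ the semigroup acts on $L^p(\Omega)$. Above a critical exponent it is compact and holomorphic of angle $\pi/2$, and below it there is no strongly continuous extension. For compactly supported and for constant $\mu$ we give a necessary and sufficient condition at every $p$, including the critical one. For fixed return laws and for Lipschitz return maps on thick sets, such as Lipschitz domains, this condition reduces to counting cubes.
\end{abstract}
\maketitle

\section{Introduction}

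One of the boundary behaviors in Feller's classification of one-dimensional diffusions \cite{feller} is the instantaneous return: a particle arriving at the boundary is restarted inside. In several dimensions such processes were investigated by Grigorescu and Kang \cite{gk} and by Ben-Ari and Pinsky \cite{bp07,bp09}, and their generators by Galakhov and Skubachevski\u{\i} \cite{gs} and Gurevich \cite{gur}. Arendt, Kunkel and Kunze \cite{akk} proved, under weak regularity assumptions, that the transition semigroup is holomorphic on $L^\infty$. Their theorem is our point of departure. We consider
\[
\cA u=\sum_{i,j=1}^d a_{ij}D_iD_ju+\sum_{j=1}^d b_jD_ju+c_0u
\]
and keep their assumptions on the set and the coefficients.

\begin{hyp}\label{h1}
The set $\Omega\subset\CR^d$ is open, bounded and Dirichlet regular. The coefficients are real, $(a_{ij})$ is continuous, symmetric and positive definite on $\overline\Omega$, and $b_j,c_0\in L^\infty(\Omega)$ with $c_0\le0$. The $a_{ij}$ are Dini continuous, or $\Omega$ satisfies the uniform exterior cone condition.
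\end{hyp}

In \cite{akk} the measures are positive and have mass at most one. We drop both requirements. Let $\cM(\Omega)$ be the space of complex Borel measures on $\Omega$.

\begin{hyp}\label{h2}
The map $\mu:\partial\Omega\to\cM(\Omega)$ is $\sigma(\cM(\Omega),C_b(\Omega))$-continuous.
\end{hyp}

Both hypotheses are in force in the whole article. We put $\Phi u(z)=\int_\Omega u(x)\,\mu(z,dx)$ and $W(\Omega)=\bigcap_{1<q<\infty}W^{2,q}_\loc(\Omega)$, and define $A_\mu u=\cA u$ on
\[
D(A_\mu)=\{u\in C(\overline\Omega)\cap W(\Omega):\ \cA u\in L^\infty(\Omega),\ u|_{\partial\Omega}=\Phi u\}.
\]
Our first result reads as follows.

\begin{thm}\label{t.inf}
\begin{enumerate}[(a)]
\item $A_\mu$ generates a holomorphic semigroup $T_\mu$ of angle $\pi/2$ on $L^\infty(\Omega)$.
\item For $t>0$ the operator $T_\mu(t)$ is strongly Feller, and it is bounded from $L^q(\Omega)$ to $C(\overline\Omega)$ for all $q>\max\{1,d/2\}$. The semigroup is positive if and only if $\mu(z)\ge0$ for all $z$. It is contractive if and only if $|\mu|(z,\Omega)\le1$ for all $z$.
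\item $T_\mu(t)$ is compact for $t>0$.
\item For $\gamma\in\CR$ the set $\sigma(A_\mu)\cap\{\Re\lambda\ge\gamma\}$ is finite, its spectral projection $P_\gamma$ has finite rank, and there are $M,\eps>0$ with
\[
\|T_\mu(t)(I-P_\gamma)\|\le Me^{(\gamma-\eps)t}\qquad(t>0).
\]
\end{enumerate}
\end{thm}

For sub-probability measures $P_0$ is the limit projection of \cite[Theorem 1.3(d)]{akk}, so that $T_\mu(t)P_0=P_0$.

We next turn to finite $p$. For $s>0$ let $u=G_sf+H_s\varphi$ be the solution of $su-\cA u=f$, $u|_{\partial\Omega}=\varphi$. The operator $H_s\Phi G_s$ is the contribution to the resolvent of the paths that return exactly once. For an operator $S$ on $L^\infty(\Omega)$ we write $\|S\|_p\in[0,\infty]$ for its norm with respect to the $L^p$-norm. We say that $\mu$ has \emph{compact support} if one compact set $K\subset\Omega$ carries all the $\mu(z)$.

\begin{thm}\label{t.p}
For $1<p<\infty$ consider the following assertions.
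\begin{enumerate}[(i)]
\item $T_\mu$ extends to a holomorphic $C_0$-semigroup of angle $\pi/2$ on $L^p(\Omega)$, which maps $L^p(\Omega)$ compactly into $C(\overline\Omega)$ for $t>0$. Its generator has the same spectrum as $A_\mu$, and Theorem \ref{t.inf}(d) holds in $L^p(\Omega)$.
\item $T_\mu$ extends to a $C_0$-semigroup on $L^p(\Omega)$.
\item $\limsup_{s\to\infty}s\|R(s,A_\mu)\|_p<\infty$.
\item $\limsup_{s\to\infty}s\|H_s\Phi G_s\|_p<\infty$.
\item There is $C$ such that, for all large $s$ and all $u\in C_c^\infty(\Omega)$,
\[
\|H_s\Phi u\|_p\le C\big(\|u\|_p+s^{-1}\|u\|_{W^{2,p}}\big).
\]
\end{enumerate}
Then the following hold.
\begin{enumerate}[(a)]
\item Always (i)$\Rightarrow$(ii)$\Rightarrow$(iii), and (iii) for $p$ implies (i) for every $q\in(p,\infty)$.
\item If $\mu$ has compact support, (i)--(v) are equivalent. If $\mu(z)$ does not depend on $z$, (i)--(iv) are equivalent.
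\item For every $p$ there is an example with sub-probability measures in which (ii) holds and (i) fails, and another in which (iv) holds and (iii) fails.
\end{enumerate}
\end{thm}

Thus every $\mu$ has a critical exponent $p_*\in[1,\infty]$ such that (i) holds for $p_*<p<\infty$ and (ii) fails for $1<p<p_*$. By (c), the equivalences in (b) do not extend to all $\mu$.

Our third theorem gives a criterion in which the differential operator no longer appears. Let $\cQ_r$ be the family of cubes $r(k+[0,1)^d)$, $k\in\CZ^d$. We say that $\mu$ satisfies the \emph{cube condition} $(Q_p)$ if there is $C$ such that
\[
\sum_{Q\in\cQ_r}\ \sup_{z\in Q\cap\partial\Omega}\Big(\sum_{Q'\in\cQ_r}|\mu|(z,Q')\,\xi_{Q'}\Big)^p\le C\sum_{Q'\in\cQ_r}\xi_{Q'}^p
\]
for all $0<r\le1$ and all $\xi_{Q'}\ge0$. We call $\Omega$ \emph{thick} if there is $c>0$ such that $B(z,\rho)\cap\Omega$ and $B(z,\rho)\setminus\Omega$ have measure at least $c\rho^d$ for all $z\in\partial\Omega$ and $\rho\le1$. Lipschitz domains and the von Koch snowflake are thick. We call a positive $\mu$ \emph{regular} if there is $L\ge1$ such that
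\[
\mu(z,B(y,\rho))\le L\,\mu(z',B(y,L\rho))\qquad\text{whenever }|z-z'|\le\rho .
\]

\begin{thm}\label{t.cube}
Let $1<p<\infty$.
\begin{enumerate}[(a)]
\item $(Q_p)$ implies (i) for every $q\in(p,\infty)$. If $\mu$ has compact support or is constant, it implies (i) for $p$ as well.
\item If $\Omega$ is thick and $\mu$ is positive, regular and compactly supported, then each of (i)--(v) is equivalent to $(Q_p)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c.cube}
Let $\Omega$ be thick, and let $N(r)$ be the number of cubes of $\cQ_r$ that meet $\partial\Omega$.
\begin{enumerate}[(a)]
\item Let $\mu(z)=\nu$ for all $z$, where $\nu\ge0$ has compact support in $\Omega$. Then each of (i)--(v) is equivalent to
\[
\sum_{Q\in\cQ_r}\nu(Q)^{p'}\le C\,N(r)^{1-p'}\qquad(0<r\le1).
\]
\item Let $\mu(z)=\delta_{g(z)}$ with a Lipschitz map $g:\partial\Omega\to\Omega$. Then each of (i)--(v) holds if and only if the number of cubes of $\cQ_r$ that meet $g^{-1}(Q)$ is bounded, uniformly in $Q\in\cQ_r$ and $0<r\le1$.
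\end{enumerate}
\end{cor}

Roughly speaking, (a) asks that the return law be at least as spread out as the boundary. The maps in (b) are the regular maps of David and Semmes \cite{ds}.

Let us compare these results with earlier work. The proofs in \cite{akk}, and in \cite{as} for $\mu=0$, estimate the resolvent on a half-plane by the maximum principle, and so produce an unspecified angle. For $\mu=0$ the angle $\pi/2$ is known on smooth domains \cite{stewart} and, through Gaussian bounds, for self-adjoint operators \cite{ouhabaz}. Neither method covers Hypothesis \ref{h1}. We use a blow-up argument, as Abe and Giga \cite{ag} did for the Stokes semigroup. Since we have no control of the limiting domain, we retain from the equation only a family of Kato inequalities \cite{kato}, and these suffice for a Liouville theorem.

After that, removing the restrictions on sign and size is a boundary perturbation argument in the manner of Greiner \cite{greiner} and \cite{akk}. Nonlocal terms of arbitrary size that are given by diffeomorphisms into the interior of a smooth domain are classical, see \cite{sku}. The sequels \cite{akk18,kunze} to \cite{akk} treat Robin conditions and unbounded domains, again on $L^\infty$.

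The closest result for finite $p$ that we know is due to Krej\v{c}i\v{r}\'{\i}k, Lotoreichik, Pankrashkin and Tu\v{s}ek \cite{klpt}. For a constant $\nu$ on a $C^2$-domain they realize the operator in $L^2(\Omega)$, study its spectrum, and show that its numerical range is $\CC$. Example \ref{e.laws} decides whether it generates a semigroup for the measures they single out.

Two limitations remain. We do not treat $p=1$. Also, if $\mu$ is neither constant nor compactly supported, then $p_*$ is characterized only by the resolvent bound (iii), and the cube condition gives only an upper bound for it.

Section 2 collects preliminaries, and Section 3 treats Dirichlet boundary conditions. Theorem \ref{t.inf} is proved in Section 4, where we also allow jumps along the boundary. Theorems \ref{t.p} and \ref{t.cube} are proved in Sections 5 and 6.

\section{Semigroups and elliptic estimates}

As in \cite[Section 2]{akk}, semigroups are only required to be strongly continuous on $(0,\infty)$, and the generator is defined by the Laplace transform. Put
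\[
\Sigma(\theta,R)=\{\lambda\in\CC:\ |\arg\lambda|\le\theta,\ |\lambda|\ge R\}.
\]
Suppose that for each $\theta<\pi$ the function $\lambda R(\lambda,A)$ exists and is bounded on some $\Sigma(\theta,R)$. Then $A$ generates a holomorphic semigroup of angle $\pi/2$. It is given by a contour integral of the resolvent, and it is a $C_0$-semigroup if $A$ is densely defined \cite[Section 3.7]{abhn}. A semigroup is positive, or contractive, if and only if $sR(s,A)$ is so for all large $s$. A holomorphic semigroup is exponentially stable if its generator has spectrum in the open left half-plane. For these facts see \cite[Propositions 2.2, 2.4 and 2.5]{akk}.

Below, $s$ is real and large, and $\lambda$ is large and lies in a sector $|\arg\lambda|\le\theta<\pi$. Constants may depend on $\theta$ and on the Lebesgue exponents, but not on $s$ or $\lambda$.

Dirichlet regularity and the alternative in Hypothesis \ref{h1} are needed only for the following fact \cite[Proposition 3.3]{akk}. For $s>0$, $f\in L^\infty(\Omega)$ and $\varphi\in C(\partial\Omega)$, the problem $su-\cA u=f$, $u|_{\partial\Omega}=\varphi$ has a unique solution $u=G_sf+H_s\varphi$ in $C(\overline\Omega)\cap W(\Omega)$, and $G_s$ and $H_s$ are positive. By \emph{comparison} we mean Aleksandrov's maximum principle \cite[Theorem 9.1]{gt}. Comparison and uniqueness give
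\begin{equation}\label{e.basic}
sG_s\one+H_s\one\le\one,\qquad H_s=H_t+(t-s)G_sH_t .
\end{equation}
Moreover,
\begin{equation}\label{e.approx}
sG_su+H_s(u|_{\partial\Omega})\to u\quad\text{uniformly as $s\to\infty$, for all }u\in C(\overline\Omega).
\end{equation}
Indeed, for smooth $u$ the difference of the two sides is $G_s\cA u$, and the general case follows by density.

We extend the coefficients to $\CR^d$ so that $(a_{ij})$ is bounded, uniformly continuous and uniformly elliptic, and $b_j=c_0=0$ outside $\Omega$. Fix an open ball $\tilde\Omega\supset\overline\Omega$ and let $\tilde G_s$ be its Dirichlet resolvent. By comparison and \cite[Theorems 9.14 and 9.15]{gt}, for $1<p<\infty$ and large $s$,
\begin{equation}\label{e.ball}
|G_sf|\le\tilde G_s|f|\ \text{ on }\Omega,\qquad s\|\tilde G_sf\|_{L^p(\tilde\Omega)}+\|\tilde G_sf\|_{W^{2,p}(\tilde\Omega)}\le C\|f\|_{L^p(\tilde\Omega)} .
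\end{equation}
In particular $\|sG_s\|_p\le C$.

For a function $g$ on a subset of $\CR^d$, extended by zero, we set
\[
[g]_{p,r}=\Big(r^d\sum_{Q\in\cQ_r}\sup_Q|g|^p\Big)^{1/p}.
\]
Then $\|g\|_p\le[g]_{p,r}$. Young's inequality on $\CZ^d$ shows that
\begin{equation}\label{e.young}
|g(x)|\le\sup_ye^{-\eps|x-y|/r}|h(y)|\ \text{ for all }x\quad\Longrightarrow\quad[g]_{p,r}\le C_\eps[h]_{p,r}.
\end{equation}

\begin{lem}\label{l.H}
There is $\eps>0$ such that, for $s\ge1$ and $x\in\Omega$,
\[
|H_s\varphi(x)|\le C\sup_{z\in\partial\Omega}e^{-\eps\sqrt s|x-z|}|\varphi(z)| .
\]
Consequently $[H_s\varphi]_{p,r}\le C[\varphi]_{p,r}$ for $r=s^{-1/2}$.
\end{lem}

\begin{proof}
For small $\eps$ the function $\psi(y)=\exp(\eps\sqrt{1+s|y-x|^2})$ satisfies $\cA\psi\le s\psi$. If $m$ denotes the supremum, then $|\varphi|\le m\psi$ on $\partial\Omega$. Comparison gives $|H_s\varphi(x)|\le m\psi(x)=e^\eps m$.
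\end{proof}

\begin{lem}\label{l.local}
Let $1<p<\infty$, $|\lambda|\ge1$ and $r=|\lambda|^{-1/2}$. Let $Q\in\cQ_r$ and let $Q^*$ be the concentric open cube of side $3^dr$. If $u_0\in L^\infty(Q^*)$ and $u_1,\dots,u_d\in W(Q^*)$ satisfy $(\lambda-\cA)u_k=|\lambda|u_{k-1}$ for $1\le k\le d$, then
\[
\sup_Q\big(|u_d|+r|\nabla u_d|\big)\le Cr^{-d/p}\sum_{k=0}^d\|u_k\|_{L^p(Q^*)} .
\]
\end{lem}

\begin{proof}
Rescale to $r=1$. The bounds and the moduli of continuity of the coefficients do not increase. Put $1/q_j=(1-j/d)/p$, so that $1/q_j-1/q_{j+1}<1/d$. The interior estimate \cite[Theorem 9.11]{gt} and Sobolev's embedding bound $u_k$ in $W^{1,q_{j+1}}(3^{d-j-1}Q)$ by the norms of $u_k$ and $u_{k-1}$ in $L^{q_j}(3^{d-j}Q)$. Apply this for $j=0,\dots,d-1$ and $k\ge j+1$.
\end{proof}

\section{The Dirichlet operator}

We write $G_\lambda=R(\lambda,A_0)$ also for complex $\lambda$.

\begin{thm}\label{t.dir}
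For every $\theta<\pi$ there are $C,R,\eps>0$ such that $\Sigma(\theta,R)\subset\rho(A_0)$ and
\begin{equation}\label{e.weighted}
|\lambda G_\lambda f(x)|\le C\operatorname*{ess\,sup}_{y\in\Omega}e^{-\eps|\lambda|^{1/2}|x-y|}|f(y)|
\end{equation}
for $\lambda\in\Sigma(\theta,R)$, $f\in L^\infty(\Omega)$ and $x\in\Omega$.
\end{thm}

The proof rests on two lemmas. The first is a Liouville theorem.

\begin{lem}\label{l.liouville}
Let $|\omega|=1$, $\omega\ne-1$, and $v\in L^\infty(\CR^d)$. Suppose that for each $\zeta\in\CC$ with $|\zeta|=1$ the function $z=(\Re\bar\zeta v)^+$ satisfies $\Delta z\ge h$ in the sense of distributions, where $h$ is bounded and $h=\Re(\bar\zeta\omega v)$ a.e.\ on $\{z>0\}$. Then $v=0$.
\end{lem}

\begin{proof}
A bounded nonnegative function whose Laplacian is bounded below lies in $H^1_\loc$; to see this, mollify and use Caccioppoli's inequality. Taking $\zeta=\pm1,\pm i$ we get $v\in H^1_\loc$. Let $0\le\psi\in H^1$ have compact support and vanish a.e.\ on $\{z=0\}$. Then $\nabla\psi$ also vanishes a.e.\ on that set, and testing $\Delta z\ge h$ with $\psi$ gives
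\begin{equation}\label{e.test}
\Re\Big(\bar\zeta\int\big(\nabla v\cdot\nabla\psi+\omega v\psi\big)\Big)\le0 .
\end{equation}

Write $\omega=e^{2i\beta}$ with $|\beta|<\pi/2$. Choose $N$ with $2\pi/N<\pi/2-|\beta|$ and put $\zeta_j=e^{2\pi ij/N}$. Every $\xi\in\CC$ is a nonnegative combination of two neighboring $\zeta_j$. Thus $\xi=\sum_j\alpha_j(\xi)\zeta_j$ with piecewise linear Lipschitz functions $\alpha_j\ge0$, and $\alpha_j(\xi)=0$ unless $|\arg(\bar\zeta_j\xi)|<2\pi/N$.

Let $\chi$ be real, Lipschitz and compactly supported. The function $\psi_j=\chi^2\alpha_j(e^{i\beta}v)$ vanishes where $\Re\bar\zeta_jv\le0$, so \eqref{e.test} applies to $\zeta_j$ and $\psi_j$. Since $\sum_j\bar\zeta_j\psi_j=e^{-i\beta}\chi^2\bar v$, summation over $j$ yields
\[
\cos\beta\int\chi^2\big(|\nabla v|^2+|v|^2\big)\le2\int|\chi\nabla v|\,|v\nabla\chi| .
\]
Hence $\cos^2\beta\int\chi^2|v|^2\le\int|\nabla\chi|^2|v|^2$. Take $\chi=(e^{-\delta|y|}-\eta)^+$ with $0<\delta<\cos\beta$ and let $\eta\downarrow0$. It follows that $v=0$.
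\end{proof}

For the second lemma let $x_n\to x_*$ and $1\ge r_n\to0$, and put
\[
L_n=\sum a_{ij}(x_n+r_ny)D_iD_j+r_n\sum b_j(x_n+r_ny)D_j,\qquad L=\sum a_{ij}(x_*)D_iD_j .
\]

\begin{lem}\label{l.compact}
Let $z_n\in W(\CR^d)$ be real and compactly supported, with $L_nz_n\ge h_n$ and $|z_n|+|h_n|\le Ce^{|y|/n}$. Then, along a subsequence, $z_n\to z$ in $L^1_\loc$ and $h_n\to h$ weakly in $L^2_\loc$, where $z$ and $h$ are bounded and $Lz\ge h$. If $z_n(0)\to1$, then $z\ne0$.
\end{lem}

\begin{proof}
Pass to a subsequence along which $z_n$ and $h_n$ converge weakly in $L^2_\loc$. The limits $z$ and $h$ are bounded. Fix $k\ge1$. On a ball centered at $0$, of radius at least $n$ and containing the support of $z_n$, let $Z_n$ solve $(k-L_n)Z_n=kz_n-h_n$ with zero boundary values. For large $n$ the function $\psi_n=\exp(\frac1n\sqrt{1+|y|^2})$ satisfies $L_n\psi_n\le\psi_n/2$. So comparison gives $z_n\le Z_n$ and $|Z_n|\le C'\psi_n$.

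By interior estimates, $(Z_n)$ is bounded in $W^{2,q}$ of every ball, for every $q<\infty$. Each weak accumulation point is a bounded solution of $(k-L)Z=kz-h$. It therefore equals $\Gamma_k*(kz-h)$, where $\Gamma_k\ge0$ is the fundamental solution of $k-L$ with $\int\Gamma_k=1/k$. Thus $Z_n\to\Gamma_k*(kz-h)$ locally uniformly, and
\[
z\le\Gamma_k*(kz-h)\ \text{ a.e.},\qquad\limsup_nz_n\le k\Gamma_k*z+\|h\|_\infty/k\ \text{ everywhere}.
\]
Now let $k\to\infty$. The first inequality says $L(k\Gamma_k*z)\ge k\Gamma_k*h$, and hence $Lz\ge h$. The second shows that $\limsup z_n(0)\le0$ if $z=0$. It also shows that $\limsup z_n\le z$ a.e., so that $(z_n-z)^+\to0$ in $L^1_\loc$. Together with weak convergence this gives $z_n\to z$ in $L^1_\loc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.dir}]
It suffices to find $C,R,\eps$ such that
\begin{equation}\label{e.apriori}
|\lambda|\,\|wu\|_\infty\le C\|w(\lambda-\cA)u\|_\infty,\qquad w(y)=e^{-\eps|\lambda|^{1/2}|y-x|},
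\end{equation}
for all $u\in D(A_0)$, $x\in\Omega$ and $\lambda\in\Sigma(\theta,R)$. Indeed, the resolvent then satisfies \eqref{e.weighted} on $\rho(A_0)\cap\Sigma(\theta,R)$. So this set is open and closed in the connected set $\Sigma(\theta,R)$, and it contains $[R,\infty)$.

Suppose that \eqref{e.apriori} fails for $C=R=1/\eps=n$, with data $\lambda_n,u_n,w_n$. Let $x_n$ be a maximum point of $w_n|u_n|$, and normalize $u_n(x_n)=1$. Put $r_n=|\lambda_n|^{-1/2}$, $\omega_n=\lambda_n/|\lambda_n|$ and $v_n(y)=u_n(x_n+r_ny)$, extended by zero outside the rescaled set $\Omega_n$. Then $v_n(0)=1$, $|v_n|\le e^{|y|/n}$, and
\[
L_nv_n=\omega_nv_n-g_n\ \text{ in }\Omega_n,\qquad|g_n|\le\tfrac{C'}{n}e^{|y|/n},
\]
where the zero order term has been put into $g_n$. We may assume that $x_n\to x_*$ and $\omega_n\to\omega\ne-1$.

Choose smooth convex functions $\phi_n$ with $\phi_n=0$ on $(-\infty,1/n]$ and $\phi_n'=1$ on $[2/n,\infty)$. Let $|\zeta|=1$. Since $v_n$ vanishes continuously on $\partial\Omega_n$, the function $z_n=\phi_n(\Re\bar\zeta v_n)$ has compact support in $\Omega_n$. So $z_n\in W(\CR^d)$, and by convexity
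\[
L_nz_n\ge h_n:=\phi_n'(\Re\bar\zeta v_n)\,\Re\big(\bar\zeta(\omega_nv_n-g_n)\big).
\]
Apply Lemma \ref{l.compact} with $\zeta=\pm1,\pm i$. Along a subsequence, $v_n$ converges a.e.\ to a bounded function $v\ne0$. Now apply the lemma with an arbitrary $\zeta$. We get $Lz\ge h$ for $z=(\Re\bar\zeta v)^+$, and $h_n\to\Re(\bar\zeta\omega v)$ a.e.\ on $\{z>0\}$. After a linear change of variables $L=\Delta$, and Lemma \ref{l.liouville} gives the contradiction $v=0$.
\end{proof}

From now on we use the notation
\[
s=|\lambda|,\qquad U=I+(s-\lambda)G_\lambda,\qquad H_\lambda=UH_s .
\]
Then $u=H_\lambda\varphi$ is the unique solution of $\lambda u-\cA u=0$, $u|_{\partial\Omega}=\varphi$. By the resolvent identity, $G_\lambda=G_sU$ and $U=(I-(s-\lambda)G_s)^{-1}$. Lemma \ref{l.H} and \eqref{e.weighted} give, with a possibly smaller $\eps$,
\begin{equation}\label{e.layer}
|H_\lambda\varphi(x)|\le Ce^{-\eps\sqrt s\,\dist(x,\partial\Omega)}\|\varphi\|_\infty .
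\end{equation}

\begin{cor}\label{c.dirp}
Let $1<p<\infty$. For large $\lambda$ in a sector the following hold.
\begin{enumerate}[(a)]
\item $\|\lambda G_\lambda\|_p+\|U\|_p\le C$, and $G_s^d$ is bounded from $L^p(\Omega)$ to $L^\infty(\Omega)$.
\item For each compact $K\subset\Omega$ there is a function $\eta$ with $\eta(s)\to0$ as $s\to\infty$, such that $\sup_K|v|\le\eta(s)\|v\|_p$ whenever $v\in W(\Omega)$ and $\cA v=\lambda v$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Put $r=s^{-1/2}$. Apply Lemma \ref{l.local} to $u_k=(s\tilde G_s)^k|f|$ on the cubes that meet $\Omega$, and sum over the cubes. With \eqref{e.ball} we get $[(sG_s)^df]_{p,r}\le C\|f\|_p$, which contains the second claim. By \eqref{e.weighted} and \eqref{e.young} it follows that $\|\lambda G_\lambda(sG_s)^d\|_p\le C$. Now use
\[
G_\lambda=\sum_{k=0}^{d-1}(s-\lambda)^kG_s^{k+1}+(s-\lambda)^dG_\lambda G_s^d .
\]

(b) Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $K$. Lemma \ref{l.local} with $u_0=\dots=u_{d-1}=0$ and $u_d=v$ shows that $g=(\lambda-\cA)(\chi v)$ satisfies $|g|\le Cr^{-1-d/p}\|v\|_p$. This function vanishes on a fixed neighborhood of $K$, and $\chi v=G_\lambda g$. So the claim follows from \eqref{e.weighted}.
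\end{proof}

\section{Generation results on $L^\infty$}

The set $\{\mu(z):z\in\partial\Omega\}$ is sequentially compact for $\sigma(\cM(\Omega),C_b(\Omega))$. Prokhorov's theorem for signed measures \cite[Theorem 8.6.2]{bog}, applied on the Polish space $\Omega$ as in \cite{akk}, shows that it is bounded and uniformly tight. That is, $\sup_z|\mu|(z,\Omega)<\infty$, and $\sup_z|\mu|(z,\Omega\setminus K)$ is arbitrarily small for suitable compact $K\subset\Omega$. By \eqref{e.layer} we conclude that
\begin{equation}\label{e.small}
\|\Phi H_\lambda\|\to0\quad\text{in }\mathscr L(C(\partial\Omega))\quad\text{as }\lambda\to\infty\text{ in a sector}.
\end{equation}
So $J_\lambda=(I-\Phi H_\lambda)^{-1}$ exists and has norm at most $2$ for large $\lambda$.

\begin{proof}[Proof of Theorem \ref{t.inf}]
(a) A function $u$ lies in $D(A_\mu)$ and solves $\lambda u-\cA u=f$ if and only if $u=G_\lambda f+H_\lambda\varphi$ with $\varphi=\Phi G_\lambda f+\Phi H_\lambda\varphi$. Hence $\lambda\in\rho(A_\mu)$ and
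\begin{equation}\label{e.res}
R_\lambda:=R(\lambda,A_\mu)=G_\lambda+H_\lambda J_\lambda\Phi G_\lambda=\sum_{n=0}^\infty(H_\lambda\Phi)^nG_\lambda .
\end{equation}
By \eqref{e.weighted} and \eqref{e.layer}, $\|\lambda R_\lambda\|_\infty\le C$ for large $\lambda$ in every sector.

(b) Let $q>\max\{1,d/2\}$. By \eqref{e.ball} and Sobolev's embedding, $G_s$ is bounded from $L^q$ to $L^\infty$. By \eqref{e.res}, so are $R_s$ and $T_\mu(t)=(s-A_\mu)T_\mu(t)R_s$. The values of $T_\mu(t)$ lie in $D(A_\mu)\subset C(\overline\Omega)$, and each functional $f\mapsto T_\mu(t)f(x)$ has a density in $L^{q'}$. So $T_\mu(t)$ is a kernel operator with values in $C(\overline\Omega)$, that is, a strong Feller operator.

If $\mu\ge0$, then $R_s\ge0$ by \eqref{e.res}. Now assume that $|\mu|(z,\Omega)\le1$ for all $z$. Let $\|f\|_\infty\le1$, $u=R_sf$ and $M=\|u\|_\infty$, and suppose that $sM>1$. By \eqref{e.basic},
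\[
|u|\le G_s\one+MH_s\one\le M-(sM-1)G_s\one .
\]
By the strong maximum principle \cite[Theorem 9.6]{gt}, $G_s\one>0$ in $\Omega$. Thus $|u|<M$ in $\Omega$, and then also $|u|=|\Phi u|<M$ on $\partial\Omega$. This is impossible, so $\|sR_s\|_\infty\le1$.

For the converse statements let $f\in C_c^\infty(\Omega)$. By \eqref{e.approx}, \eqref{e.layer} and \eqref{e.res},
\begin{equation}\label{e.conv}
sR_sf\to f\quad\text{boundedly and pointwise in }\Omega .
\end{equation}
Therefore $sR_sf(z)=\Phi(sR_sf)(z)\to\int f\,d\mu(z)$ for $z\in\partial\Omega$. So positivity of $T_\mu$ implies $\mu(z)\ge0$, and contractivity implies $|\mu|(z,\Omega)\le1$.

(c) We have $|G_sf|\le\|f\|_\infty G_s\one$, and $G_s\one$ vanishes on $\partial\Omega$. Together with interior gradient bounds and the Arzel\`a--Ascoli theorem, this shows that $G_s$ is compact. So $R_s$ and $T_\mu(t)$ are compact.

(d) The resolvent is compact, and by (a) the part of the spectrum in $\{\Re\lambda\ge\gamma\}$ is bounded. So this part is finite and $P_\gamma$ has finite rank. On $\ker P_\gamma$ the semigroup $e^{-\gamma t}T_\mu(t)$ is holomorphic, and its generator has spectrum in the open left half-plane. Hence it is exponentially stable.
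\end{proof}

Complex measures also take care of jumps along the boundary. In fact, after rewriting, Hypothesis \ref{h2} covers every condition of the following form that leads to a semigroup.

\begin{prop}
Let $\Psi\in\mathscr L(C(\partial\Omega))$, and assume that $\Lambda u=\Psi(u|_{\partial\Omega})-\Phi u$ maps $C(\overline\Omega)$ onto $C(\partial\Omega)$. Define $A$ like $A_\mu$, but with the boundary condition $\Lambda u=0$. Then $A$ generates a semigroup on $L^\infty(\Omega)$ if and only if $\Psi$ is invertible. In that case $A=A_{\tilde\mu}$ for some $\tilde\mu$ satisfying Hypothesis \ref{h2}.
\end{prop}

\begin{proof}
If $\Psi^{-1}$ exists, it is given by a kernel $k$ on $\partial\Omega$, and we take $\tilde\mu(z)=\int\mu(z')\,k(z,dz')$.

Conversely, let $A$ be a generator, so that $sR(s,A)$ is bounded for large $s$. Given $\psi\in C(\partial\Omega)$, choose $u$ with $\Lambda u=\psi$ and $\|u\|\le C\|\psi\|$. The function
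\[
sG_su+H_s(u|_{\partial\Omega})-sR(s,A)u
\]
is annihilated by $s-\cA$. So it equals $H_s\varphi_s$ with $\|\varphi_s\|\le C'\|\psi\|$. By \eqref{e.approx}, $(\Psi-\Phi H_s)\varphi_s=\Lambda H_s\varphi_s\to\psi$, and by \eqref{e.small} we get $\Psi\varphi_s\to\psi$.

The iteration from the proof of the open mapping theorem now shows that every operator sufficiently close to $\Psi$ is onto, with preimages of norm at most $2C'\|\psi\|$. This applies to $\Psi-\Phi H_s$ for large $s$. These operators are injective because $s\in\rho(A)$. So they have uniformly bounded inverses, and their limit $\Psi$ is invertible.
\end{proof}

\section{Generation results on $L^p$}

We first reduce assertion (i) to two estimates.

\begin{lem}\label{l.reduce}
Let $1<p<\infty$. Assume that $\|\lambda R_\lambda\|_p$ is bounded for large $\lambda$ in every sector, and that $R_s^m$ is bounded from $L^p$ to $L^\infty$ for some $m$ and some large $s$. Then (i) holds.
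\end{lem}

\begin{proof}
The extensions of $R_\lambda$ to $L^p(\Omega)$ satisfy the resolvent identity. By \eqref{e.conv} and density, $sR_s\to I$ strongly on $L^p(\Omega)$. So they form the resolvent of a densely defined operator $A_p\supset A_\mu$. This operator generates a holomorphic $C_0$-semigroup $T_p$ of angle $\pi/2$, which extends $T_\mu$ by the contour integral formula.

The operator $T_p(t)=R_s^m(s-A_p)^mT_p(t)$ maps $L^p$ boundedly to $L^\infty$. So $T_p(t)=T_\mu(t/2)T_p(t/2)$ maps $L^p$ compactly into $C(\overline\Omega)$, and $A_p$ has compact resolvent. An eigenvector of $A_p$ lies in the range of $R_s^m$. It is therefore bounded and is an eigenvector of $A_\mu$. So the spectra agree, and the proof of Theorem \ref{t.inf}(d) applies to $A_p$.
\end{proof}

The next step is to pass from the real axis to a sector. With $s=|\lambda|$ put
\[
E=R_s-G_s=H_sJ_s\Phi G_s,\qquad V=(s-\lambda)UE .
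\]
The resolvent identity reads $(I-(s-\lambda)G_s-(s-\lambda)E)R_\lambda=R_s$. Multiplying by $U$, we get $(I-V)R_\lambda=UR_s$. Since $(s-\lambda)G_sU=U-I$, we also have
\begin{equation}\label{e.V2}
V^2=(s-\lambda)H_\lambda J_s\Phi\,(UE-E).
\end{equation}
Now $UE-E=(H_\lambda-H_s)J_s\Phi G_s$. So \eqref{e.small} shows that $\|V^2\|_\infty\to0$, and for large $\lambda$
\begin{equation}\label{e.series}
R_\lambda=\sum_{k=0}^\infty V^{2k}(I+V)UR_s .
\end{equation}
If (iii) holds for an exponent $q$, then $\|sE\|_q$ and $\|V\|_q$ are bounded by Corollary \ref{c.dirp}(a). If in addition $\|V^2\|_q\to0$, then \eqref{e.series} gives $\|\lambda R_\lambda\|_q\le C$.

\begin{proof}[Proof of Theorem \ref{t.p}(a)]
The implication (i)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(iii) follows by taking Laplace transforms. Assume (iii) for $p$ and let $p<q<\infty$. By the Riesz--Thorin theorem, (iii) holds for $q$, and
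\[
\|V^2\|_q\le\|V^2\|_p^{p/q}\,\|V^2\|_\infty^{1-p/q}\to0 .
\]
This gives the sector estimate in $L^q$.

Fix $q_1>\max\{q,d\}$ and a large $s$. Then $R_s$ is bounded on $L^p$ and from $L^{q_1}$ to $L^\infty$. By interpolation there is $\delta>0$ such that, for every $t\in[q,q_1]$, it maps $L^t$ boundedly to some $L^{\tilde t}$ with $1/\tilde t\le1/t-\delta$. So a power of $R_s$ maps $L^q$ to $L^\infty$, and Lemma \ref{l.reduce} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.p}(b)]
Let first $\mu$ be carried by the compact set $K$, and let $f\in L^\infty(\Omega)$.

(iii)$\Rightarrow$(i). The functions $UEf$ and $Ef$ are annihilated by $\lambda-\cA$ and $s-\cA$ respectively, and their $L^p$-norms are at most $Cs^{-1}\|f\|_p$. By Corollary \ref{c.dirp}(b) and \eqref{e.V2}, $\|V^2f\|_\infty\le C\eta(s)\|f\|_p$. So $\|V^2\|_p\to0$, which gives the sector estimate.

Now fix a large $s$ and put $u_k=(sR_s)^kf$. Lemma \ref{l.local} gives $\sup_K|u_k|\le C_s\|f\|_p$ for $d\le k\le2d$. Since $u_k=sG_su_{k-1}+H_s\Phi u_k$, Corollary \ref{c.dirp}(a) yields
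\[
\|u_{2d}\|_\infty\le\|(sG_s)^du_d\|_\infty+C\sum_{k=d+1}^{2d}\sup_K|u_k|\le C_s\|f\|_p .
\]
So Lemma \ref{l.reduce} applies.

(iii)$\Leftrightarrow$(iv). We have $Ef=H_s\Phi G_sf+H_s\Phi Ef$. By Corollary \ref{c.dirp}(b), $\|H_s\Phi Ef\|_p\le\frac12\|Ef\|_p$ for large $s$. So $\|E\|_p$ and $\|H_s\Phi G_s\|_p$ are comparable, while $\|sG_s\|_p\le C$.

(iv)$\Rightarrow$(v). Write $u=G_s(s-\cA)u$.

(v)$\Rightarrow$(iv). Take $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on $K$, and let $u=\chi G_sf$. By mollification, (v) holds for this $u$. Interior estimates and $\|sG_s\|_p\le C$ give $s\|u\|_p+\|u\|_{W^{2,p}}\le C\|f\|_p$, and $\Phi u=\Phi G_sf$.

Finally let $\mu(z)=\nu$ for all $z$. Then \eqref{e.res} becomes
\[
R_\lambda-G_\lambda=\Big(1-\int_\Omega H_\lambda\one\,d\nu\Big)^{-1}U\,H_s\Phi G_s\,U ,
\]
and the scalar factor tends to $1$. Taking $\lambda=s$ shows (iii)$\Leftrightarrow$(iv), and general $\lambda$ gives the sector estimate. Under (iv) the operator $E$ is bounded from $L^p$ to $L^\infty$, because its range is spanned by $H_s\one$. So is $G_s^d$, and hence $R_s^d=(G_s+E)^d$. Again Lemma \ref{l.reduce} applies.
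\end{proof}

\begin{proof}[Proof of Theorem \ref{t.p}(c)]
Let $d=1$ and $\cA u=u''$; every bounded open subset of $\CR$ is Dirichlet regular. For integers $n\ge2^p$ and $1\le k\le n$, let $\Omega_{n,k}$ be a union of $n^{n-k}$ open intervals of a common length $\ell_n$. For fixed $n$ we choose all these intervals with pairwise disjoint closures inside $(2^{-n},2^{1-n})$. Put $\Omega_n=\bigcup_k\Omega_{n,k}$ and $\Omega=\bigcup_n\Omega_n$.

Let $\nu_{n,k}$ be the probability measure on $\Omega_{n,k}$ whose density on each interval is the same multiple of $\sin(\pi x/\ell_n)$, with $x$ measured from the left endpoint. Define
\[
\mu(z)=n^{-1/p}\nu_{n,k+1}\qquad(z\in\partial\Omega_{n,k},\ k<n),
\]
and $\mu(z)=0$ at all other boundary points. The only non-isolated boundary point is $0$, so $\mu$ is continuous in total variation.

Fix $n$, put $\kappa_n=\pi^2/\ell_n^2$, and define
\[
Yf=\Big(|\Omega_{n,k}|^{1/p}\int f\,d\nu_{n,k}\Big)_{k=1}^n .
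\]
Then $\|Yf\|_{\ell^p}\le\frac\pi2\|f\|_{L^p(\Omega_n)}$, and every vector is of the form $Yf$ for an $f$ of the same norm. Let $S$ be the left shift on $\ell^p$, and let $S_n$ be its restriction to the first $n$ coordinates. A function $u\in D(A_\mu)$ has the value $|\Omega_{n,k}|^{-1/p}(S_nYu)_k$ on $\partial\Omega_{n,k}$. Integrating by parts twice gives $Yu''=\kappa_n(S_n-I)Yu$. Hence
\begin{equation}\label{e.shift}
YR_\lambda=(\lambda+\kappa_n-\kappa_nS_n)^{-1}Y,\qquad YT_\mu(t)=e^{\kappa_nt(S_n-I)}Y .
\end{equation}

Let $h(\cdot,x)$ be the probability density of the exit time from the interval containing $x$. Its Laplace transform is $H_s\one(x)$. Inverting the Laplace transform in $R_sf=G_sf+H_s\Phi R_sf$, we find for $x\in\Omega_{n,k}$
\[
T_\mu(t)f(x)-T_0(t)f(x)=|\Omega_{n,k}|^{-1/p}\int_0^th(t-\tau,x)\,\big(S_nYT_\mu(\tau)f\big)_k\,d\tau .
\]
Here $h$ depends only on the position of $x$ in its interval, and not on $k$. By Jensen's inequality and \eqref{e.shift},
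\[
\|T_\mu(t)f-T_0(t)f\|_{L^p(\Omega_n)}\le\sup_{\tau>0}\|YT_\mu(\tau)f\|_{\ell^p}\le\tfrac\pi2\|f\|_{L^p(\Omega_n)} .
\]
So $\|T_\mu(t)\|_p\le1+\pi/2$. The orbits starting in $D(A_\mu)$ are continuous at $0$, and $D(A_\mu)$ is dense in $L^p$ by \eqref{e.conv}. Thus (ii) holds.

Suppose that the extension is holomorphic. Then $\|\lambda R_\lambda\|_p$ is bounded on a right half-plane. Take $\lambda=\kappa_n\zeta$ with $\Re\zeta>0$ in \eqref{e.shift} and let $n\to\infty$. We get $\|\zeta(\zeta+1-S)^{-1}\|\le C$ for all such $\zeta$. But $\sigma(S)$ is the closed unit disc, so this norm is at least $|\zeta|/(|\zeta+1|-1)$. That is unbounded along $\zeta=\delta^2+i\delta$, $\delta\to0$. So (i) fails.

Since $0\le H_s\Phi G_s\le R_s$, condition (iv) holds for $\mu$. Hence it holds for $2\mu$, which still consists of sub-probability measures. For $2\mu$ the first formula in \eqref{e.shift} holds with $2S_n$ in place of $S_n$. At $s=\kappa_n/2$ it gives $\frac\pi2\|sR(s,A_{2\mu})\|_p\ge\frac13(4/3)^{n-1}$. So (iii) fails for $2\mu$.
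\end{proof}

\section{The cube condition and its consequences}

To prove that $(Q_p)$ is sufficient, we construct a norm on which each return costs only a constant factor.

\begin{lem}\label{l.returns}
If $(Q_p)$ holds, then $\|s(H_s\Phi)^nG_s\|_p\le C^{n+1}$ for all $n\ge0$ and all large $s$.
\end{lem}

\begin{proof}
Fix $1/p<\vartheta_0<\vartheta<1$ and put $s_j=4^js$ and $r_j=s_j^{-1/2}$. For $u\in C(\overline\Omega)$ define
\[
\|u\|_*=\inf\Big\{\sum_{j=0}^\infty4^{j\vartheta}[u_j]_{p,r_j}:\ u_j\ge0,\ |u|\le\sum_{j=0}^\infty u_j\text{ on }\Omega\Big\}.
\]
This quantity is monotone and countably subadditive, and $\|u\|_p\le\|u\|_*$. We show that
\begin{align}
\|s_iG_{s_i}f\|_*&\le C4^{i\vartheta}\|f\|_p&&(i\ge0,\ f\in L^\infty(\Omega)),\label{e.s1}\\
\|H_s\varphi\|_*&\le C4^{j\vartheta}[\varphi]_{p,r_j}&&(j\ge0,\ 0\le\varphi\in C(\partial\Omega)).\label{e.s2}
\end{align}

For \eqref{e.s1}, multiply $s_i\tilde G_{s_i}|f|$ by a fixed cut-off function in $C_c^\infty(\tilde\Omega)$ that equals $1$ on $\Omega$. By \eqref{e.ball} we obtain a continuous function $w$ on $\CR^d$ with $|s_iG_{s_i}f|\le w$ on $\Omega$ and $\|w\|_p+r_i^2\|D^2w\|_p\le C\|f\|_p$. Let $(\varrho_r)$ be an even mollifier. Then $w=\sum_{k\ge i}w_k$, where $w_i=\varrho_{r_i}*w$ and $w_k=(\varrho_{r_k}-\varrho_{2r_k})*w$ for $k>i$. The moments of $\varrho_1-\varrho_2$ of order $0$ and $1$ vanish, so this function is a sum of second derivatives of test functions. Hence $[w_i]_{p,r_i}\le C\|w\|_p$, and $[w_k]_{p,r_k}\le Cr_k^2\|D^2w\|_p$ for $k>i$. Thus $[w_k]_{p,r_k}\le C4^{i-k}\|f\|_p$ for all $k\ge i$. As $\vartheta<1$, this gives \eqref{e.s1}.

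For \eqref{e.s2}, put $p_0=\vartheta_0p>1$ and let $i\le j$. By \eqref{e.basic}, \eqref{e.ball} and Lemma \ref{l.H},
\[
\|H_{s_i}\psi\|_{p_0}\le C4^{j-i}[\psi]_{p_0,r_j}\qquad(\psi\in C(\partial\Omega)).
\]
Jensen's inequality gives $(H_{s_i}\varphi)^{p/p_0}\le H_{s_i}(\varphi^{p/p_0})$. Taking $\psi=\varphi^{p/p_0}$, we therefore get
\[
\|H_{s_i}\varphi\|_p\le C4^{(j-i)\vartheta_0}[\varphi]_{p,r_j}.
\]
By \eqref{e.basic} we have $H_s=H_{s_j}+\sum_{i<j}3s_iG_{s_i}H_{s_{i+1}}$. So Lemma \ref{l.H} and \eqref{e.s1} yield
\[
\|H_s\varphi\|_*\le C\Big(4^{j\vartheta}+\sum_{i<j}4^{i\vartheta}4^{(j-i)\vartheta_0}\Big)[\varphi]_{p,r_j}.
\]
As $\vartheta_0<\vartheta$, this gives \eqref{e.s2}.

Now let $|u|\le\sum_ju_j$ with $\sum_j4^{j\vartheta}[u_j]_{p,r_j}<\infty$. For $Q\in\cQ_{r_j}$ let $m_Q$ be the supremum of $\sum_{Q'}|\mu|(z,Q')\sup_{Q'}u_j$ over $z\in Q\cap\partial\Omega$. Choose continuous functions $\one_Q\le\chi_Q\le\one_{3Q}$, and put $\varphi_j=\sum_Qm_Q\chi_Q$ on $\partial\Omega$. Then $|\Phi u|\le\sum_j\varphi_j$, and $(Q_p)$ gives $[\varphi_j]_{p,r_j}\le C[u_j]_{p,r_j}$. At each point $H_s$ is given by a positive measure, so $|H_s\Phi u|\le\sum_jH_s\varphi_j$. By \eqref{e.s2} we conclude that $\|H_s\Phi u\|_*\le C\|u\|_*$. Iterating this and using \eqref{e.s1} with $i=0$ proves the lemma.
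\end{proof}

For necessity we need a lower bound near the boundary.

\begin{lem}\label{l.lower}
Let $\Omega$ be thick. There is $c>0$ with the following property. If $z\in\partial\Omega$, $r\le1$, and $0\le\varphi\in C(\partial\Omega)$ satisfies $\varphi\ge1$ on $\partial\Omega\cap B(z,3r)$, then $H_s\varphi\ge c$ on $\Omega\cap B(z,r)$ for $s=r^{-2}$.
\end{lem}

\begin{proof}
Put $h=H_s\varphi$. Choose a smooth concave function $\phi$ on $[0,\infty)$ with $0\le\phi(t)\le t$ and $\phi=1/4$ on $[1/2,\infty)$. Let $\tilde h=\phi(h)$ in $\Omega$ and $\tilde h=1/4$ outside. This function is constant near every point of $B(z,3r)\setminus\Omega$, so $\tilde h\in W(B(z,3r))$. In $\Omega$, concavity gives
\[
(\cA-c_0)\tilde h\le\phi'(h)(s-c_0)h\le(s-c_0)\tilde h .
\]
Thus $(\cA-s)\tilde h\le0$ in $B(z,3r)$. The weak Harnack inequality \cite[Theorem 9.22]{gt} bounds an $L^\delta$-average of $\tilde h$ over $B(z,r)$ by $C\inf_{B(z,r)}\tilde h$. Here $\delta>0$ and $C$ do not depend on $r$, since $sr^2=1$. By thickness the average is bounded below, and $h\ge\tilde h$ in $\Omega$.
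\end{proof}

\begin{proof}[Proof of Theorem \ref{t.cube}]
(a) The case $n=1$ of Lemma \ref{l.returns} is (iv). So the second statement follows from Theorem \ref{t.p}(b). For general $\mu$ and $n\ge1$ we have $\|s(H_s\Phi)^nG_s\|_\infty\le C\|\Phi H_s\|^{n-1}$. For $p<q<\infty$, interpolation with Lemma \ref{l.returns} gives
\[
\|s(H_s\Phi)^nG_s\|_q\le C^{n+1}\|\Phi H_s\|^{(n-1)(1-p/q)} .
\]
By \eqref{e.small} we may sum over $n$ in \eqref{e.res}. So (iii) holds for all $q>p$, and by Theorem \ref{t.p}(a) so does (i).

(b) It remains to deduce $(Q_p)$ from (v). The inequality in $(Q_p)$ is trivial if $r$ is bounded below, so let $r$ be small and $s=r^{-2}$. Only the cubes $Q'$ that meet the compact set $K$ carrying $\mu$ matter. Put $\rho=(3+\sqrt d)r$, and let $y_{Q'}$ be the center of $Q'$. Choose $0\le\chi_{Q'}\in C_c^\infty(B(y_{Q'},2L\rho))$, equal to $1$ on $B(y_{Q'},L\rho)$, whose derivatives of order $k\le2$ are bounded by $Cr^{-k}$. Then $u=\sum\xi_{Q'}\chi_{Q'}$ lies in $C_c^\infty(\Omega)$, and (v) gives
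\[
\|H_s\Phi u\|_p^p\le Cr^d\sum\xi_{Q'}^p .
\]
Put $m(z)=\sum\mu(z,Q')\xi_{Q'}$. Since $\mu$ is regular, $\Phi u\ge m(z)/L$ on $\partial\Omega\cap B(z,3r)$. By Lemma \ref{l.lower}, $H_s\Phi u\ge c\,m(z)/L$ on $\Omega\cap B(z,r)$, a set of measure at least $cr^d$. Choose any point $z_Q\in Q\cap\partial\Omega$ in each cube that meets the boundary. The balls $B(z_Q,r)$ have bounded overlap, so $\sum_Qm(z_Q)^p\le C\sum\xi_{Q'}^p$. This is $(Q_p)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.cube}]
In both cases $\mu$ is positive, regular and compactly supported. In (a), condition $(Q_p)$ reads $N(r)(\sum\nu(Q)\xi_Q)^p\le C\sum\xi_Q^p$, and the claim follows by duality. In (b), the left side of $(Q_p)$ is
\[
\sum_Q\max\{\xi_{Q'}^p:\ g(Q\cap\partial\Omega)\cap Q'\ne\emptyset\}.
\]
Estimating the maximum by the sum shows that the stated condition is sufficient. Taking $\xi$ to be a unit vector shows that it is necessary.
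\end{proof}

We close with some return laws that do not depend on $z$.

\begin{example}\label{e.laws}
(a) If $\nu$ has a density in $L^{p'}(\Omega)$, then $\|H_s\Phi u\|_p\le C\|u\|_p$. So (iv) and (i) hold, without any further assumption on $\Omega$.

(b) Let $\Omega$ be thick, and let $\nu$ be a compactly supported Ahlfors regular measure of dimension $\alpha$. Then $\sum_Q\nu(Q)^{p'}\asymp r^{\alpha(p'-1)}$, so the criterion is $N(r)\le Cr^{-\alpha}$ for every $p$. On a Lipschitz domain this means $\alpha\ge d-1$. Thus the surface measure of a smooth closed hypersurface in $\Omega$ gives a holomorphic semigroup on every $L^p$, $1<p<\infty$. For $d\ge2$, a Dirac measure gives a $C_0$-semigroup on none of these spaces.

(c) Let $\Omega$ be a Lipschitz domain and $1<\alpha<d$. Let $\nu$ have the density $c|x-x_0|^{-\alpha}$ on a small ball around $x_0\in\Omega$. If $\alpha p'>d$, then $\sum_Q\nu(Q)^{p'}\asymp r^{(d-\alpha)p'}$. Otherwise the sum is $O(r^{d(p'-1)}\log(2/r))$. So $T_\mu$ extends to a $C_0$-semigroup on $L^p(\Omega)$ exactly when $p\ge(d-1)/(d-\alpha)$. In particular, every number in $(1,\infty)$ occurs as a critical exponent.
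\end{example}

\begin{thebibliography}{99}

\bibitem{ag} K.~Abe and Y.~Giga, \emph{Analyticity of the Stokes semigroup in spaces of bounded functions}, Acta Math. 211 (2013), 1--46.

\bibitem{abhn} W.~Arendt, C.~J.~K. Batty, M.~Hieber and F.~Neubrander, \emph{Vector-valued Laplace Transforms and Cauchy Problems}, 2nd ed., Birkh\"auser, 2011.

\bibitem{akk} W.~Arendt, S.~Kunkel and M.~Kunze, \emph{Diffusion with nonlocal boundary conditions}, J. Funct. Anal. 270 (2016), 2483--2507. Numbering as in arXiv:1409.5689.

\bibitem{akk18} W.~Arendt, S.~Kunkel and M.~Kunze, \emph{Diffusion with nonlocal Robin boundary conditions}, arXiv:1610.06894.

\bibitem{as} W.~Arendt and R.~Sch\"atzle, \emph{Semigroups generated by elliptic operators in non-divergence form on $C_0(\Omega)$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 13 (2014); arXiv:1010.1703.

\bibitem{bp07} I.~Ben-Ari and R.~G. Pinsky, \emph{Spectral analysis of a family of second-order elliptic operators with nonlocal boundary condition indexed by a probability measure}, J. Funct. Anal. 251 (2007), 122--140.

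\bibitem{bp09} I.~Ben-Ari and R.~G. Pinsky, \emph{Ergodic behavior of diffusions with random jumps from the boundary}, Stochastic Process. Appl. 119 (2009), 864--881.

\bibitem{bog} V.~I. Bogachev, \emph{Measure Theory}, Springer, 2007.

\bibitem{ds} G.~David and S.~Semmes, \emph{Fractured Fractals and Broken Dreams}, Oxford University Press, 1997.

\bibitem{feller} W.~Feller, \emph{Diffusion processes in one dimension}, Trans. Amer. Math. Soc. 77 (1954), 1--31.

\bibitem{gs} E.~I. Galakhov and A.~L. Skubachevski\u{\i}, \emph{On Feller semigroups generated by elliptic operators with integro-differential boundary conditions}, J. Differential Equations 176 (2001), 315--355.

\bibitem{gt} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{greiner} G.~Greiner, \emph{Perturbing the boundary conditions of a generator}, Houston J. Math. 13 (1987), 213--229.

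\bibitem{gk} I.~Grigorescu and M.~Kang, \emph{Ergodic properties of multidimensional Brownian motion with rebirth}, Electron. J. Probab. 12 (2007), 1299--1322.

\bibitem{gur} P.~L. Gurevich, \emph{Elliptic problems with nonlocal boundary conditions and Feller semigroups}, J. Math. Sci. 182 (2012), 255--440.

\bibitem{kato} T.~Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. 13 (1972), 135--148.

\bibitem{klpt} D.~Krej\v{c}i\v{r}\'{\i}k, V.~Lotoreichik, K.~Pankrashkin and M.~Tu\v{s}ek, \emph{Spectral analysis of the multi-dimensional diffusion operator with random jumps from the boundary}, arXiv:2006.14392.

\bibitem{kunze} M.~Kunze, \emph{Diffusion with nonlocal Dirichlet boundary conditions on unbounded domains}, arXiv:1810.04474.

\bibitem{ouhabaz} E.-M. Ouhabaz, \emph{Gaussian estimates and holomorphy of semigroups}, Proc. Amer. Math. Soc. 123 (1995), 1465--1474.

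\bibitem{sku} A.~L. Skubachevskii, \emph{Elliptic Functional Differential Equations and Applications}, Birkh\"auser, 1997.

\bibitem{stewart} H.~B. Stewart, \emph{Generation of analytic semigroups by strongly elliptic operators}, Trans. Amer. Math. Soc. 199 (1974), 141--162.

\end{thebibliography}
\end{document}
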